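\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathcal H}}
\newcommand\PP{{\mathcal P}}
\newcommand\KK{{\mathbf K}}
\newcommand\kk{{\mathbf k}}
\newcommand\ov{\overline}
\newcommand\eps{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Sharp estimates for reproducing kernels]{Sharp estimates for the kernels of derivatives in de Branges--Rovnyak spaces and for their rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be in the unit ball of $H^\infty(\CC_+)$ and let $k^b_{\omega,n}$ be the kernel of the $n$-th derivative at $\omega$ in the de Branges--Rovnyak space $\HH(b)$. We determine the norm of this kernel, and the distance between any two such kernels, up to constants depending only on $n$. The points may lie anywhere in the closed upper half plane. In particular, we find the exact order of convergence in the radial convergence theorem of Fricain and Mashreghi. The estimates extend to all $L^q$ norms, $1<q<\infty$, and to derivatives of every real order $\alpha$ with $q(\alpha+1)>1$. As applications, we extend the convergence criteria of Luo and Malman to this range and answer a question of Baranov, Fricain and Mashreghi.
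\end{abstract}

\maketitle

\section{Introduction}

We write $H^p$ for the Hardy space of the upper half plane $\CC_+$, $P_+$ for the Riesz projection, and $T_\varphi f=P_+(\varphi f)$ for the Toeplitz operator with symbol $\varphi\in L^\infty(\RR)$. Let $b\not\equiv0$ be in the unit ball of $H^\infty$. The de Branges--Rovnyak space $\HH(b)$ is the range of $(Id-T_bT_{\ov b})^{1/2}$ on $H^2$, with the range norm $\|\cdot\|_b$; see \cite{Sarason}. For inner $b$ it is the model space $K_b^2$, where $K_b^p=H^p\cap b\ov{H^p}$.

The boundary behavior of $\HH(b)$ is governed by the factorization
\begin{equation}\label{eq:fact}
b(z)=e^{i\gamma}e^{iaz}\prod_k e^{i\gamma_k}\frac{z-z_k}{z-\ov{z_k}}\,
\exp\left(\frac i\pi\int_\RR\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t)\right),
\end{equation}
where $a\ge0$ and $\mu$ is the sum of a positive singular measure and $-\log|b(t)|\,dt$. For $\omega\in\ov{\CC_+}=\CC_+\cup\RR$ we put
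\[
\nu=\sum_k2\Im z_k\,\delta_{z_k}+\frac\mu\pi,\qquad
S_\sigma(\omega)=\int\frac{d\nu(\zeta)}{|\zeta-\ov\omega|^\sigma},\qquad S(\omega)=a+S_2(\omega).
\]
At a real point $x_0$, the number $S(x_0)$, when finite, is the modulus $|b'(x_0)|$ of the angular derivative.

For inner $b$, P. Ahern and D. Clark \cite{AC} proved that all $f\in K_b^2$ have radial limits at $x_0$, together with their derivatives up to order $n$, exactly when $S_{2n+2}(x_0)<\infty$. W. Cohn \cite{Cohn86} treated the spaces $K^p_b$. E. Fricain and J. Mashreghi extended the Ahern--Clark theorem to $\HH(b)$ in \cite{FM1}. In \cite{FM2} they obtained the representation
\begin{equation}\label{eq:FM}
f^{(n)}(\omega)=\langle f,k^b_{\omega,n}\rangle_b=\int_\RR f\,\ov{k^b_{\omega,n}}\,dt+\int_\RR g\rho\,\ov{k^\rho_{\omega,n}}\,dt,
\end{equation}
where $\rho=1-|b|^2$ on $\RR$, $T_{\ov b}f=P_+(\rho g)$, and the kernels are those of \eqref{eq:kernels} below. They showed that, if $S_{2n+2}(x_0)<\infty$, then \eqref{eq:FM} persists at $\omega=x_0$ and $\|k^b_{x_0+iy,n}-k^b_{x_0,n}\|_b\to0$ as $y\to0^+$. Norm convergence had been obtained by D. Sarason \cite{Sarason} for $n=0$, and by V. Bolotnikov and A. Kheifets \cite{BK} under a higher order Carath\'eodory--Julia condition.

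More recently, general approach regions have been studied in the unit disc, by Y. Duan, Y. Li and J. Mashreghi \cite{DLM} for inner $b$ and $n=0$, and by S. Luo and B. Malman \cite{LM} for all $b$ and $n$. By \cite{LM}, the kernels are bounded in a region if and only if $S_{2n+2}$ is bounded there, and they then converge in norm if and only if a localized part of $S_{2n+2}$ tends to zero. These criteria are qualitative and concern the Hilbert space norm. The $L^q$ norms of the kernels are needed as well, since they are the weights in the Bernstein inequalities of \cite{Baranov,BFM}. A. Aleksandrov \cite{Aleksandrov} found sharp estimates for them when $b$ is a one-component inner function. For general $b$, even their finiteness under the natural condition on $\nu$ was left open in \cite[Question 3.2]{BFM}.

In this paper we replace the criteria by two-sided estimates. Throughout,
\[
1<q<\infty,\qquad \frac1p+\frac1q=1,\qquad \alpha\in\RR,\qquad \sigma:=q(\alpha+1)>1 .
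\]
For $\omega\in\CC_+$, using the principal branch of the power, let
\begin{equation}\label{eq:kernels}
k_{\omega,\alpha}(z)=\frac{i\,\Gamma(\alpha+1)}{2\pi(z-\ov\omega)^{\alpha+1}},\qquad
k^\rho_{\omega,\alpha}=T_{\ov b}k_{\omega,\alpha},\qquad
k^b_{\omega,\alpha}=k_{\omega,\alpha}-b\,k^\rho_{\omega,\alpha}.
\end{equation}
The condition $\sigma>1$ says that $k_{\omega,\alpha}\in H^q$. For $f\in H^p$ we put $f^{(\alpha)}(\omega)=\int_\RR f\,\ov{k_{\omega,\alpha}}\,dt$. This is the usual derivative if $\alpha$ is an integer, and in general it is the fractional derivative with Fourier multiplier $(i\xi)^\alpha$. We measure the two kernels together, setting
\[
\kk_{\omega,\alpha}=(k^b_{\omega,\alpha},k^\rho_{\omega,\alpha}),\qquad
\|(f,g)\|_q^q=\int_\RR|f|^q\,dt+\int_\RR|g|^q\rho\,dt .
\]
At a real point, $k_{\omega,\alpha}$ is given by the same formula and $\kk_{\omega,\alpha}$ is defined as a radial limit. For $q=2$, the norm of any linear combination of these pairs equals the $\HH(b)$ norm of its first component. In the four estimates below, the constants depend only on $q$ and on the order of the derivative.

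Our first result (Theorem \ref{thm:norm}) gives the size of a kernel. For $\omega=x+iy\in\ov{\CC_+}$ let
\begin{equation}\label{eq:h}
h(\omega)=\inf\{R>y:\ |b(x+iR)|\le1/2\}\in[y,\infty].
\end{equation}
Then
\[
\|\kk_{\omega,\alpha}\|_q^q\asymp h(\omega)^{1-\sigma}+\int_{|\zeta-\ov\omega|<h(\omega)}\frac{d\nu(\zeta)}{|\zeta-\ov\omega|^\sigma}.
\]
In the setting of \cite{FM2} this takes the form
\[
\|k^b_{\omega,n}\|_b^2\asymp\min\big\{y^{-2n-1},\ S_{2n+2}(\omega)+S(\omega)^{2n+1}\big\}.
\]

Our second result (Theorem \ref{thm:dist}) gives the distance between any two kernels. Let $r=k_{\omega,\alpha}-k_{\omega',\alpha}$, let $\Theta$ be the finite Blaschke product formed with the zeros of $r$, and let $V_t=\{x+iy:|x-t|<y\}$. Then
\[
\|\kk_{\omega,\alpha}-\kk_{\omega',\alpha}\|_q^q\asymp
\int_\RR\sup\big\{|r(z)|^q:z\in V_t,\ |b(z)|\le\tfrac12|\Theta(z)|\big\}\,dt+\int_\RR|r|^q\rho\,dt .
\]
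In particular (Corollary \ref{cor:rate}), the convergence theorem of \cite{FM2} has the following sharp form: for all $y>0$,
\[
\|k^b_{x_0+iy,n}-k^b_{x_0,n}\|_b^2\asymp
\int\frac{y^2}{y^2+|\zeta-x_0|^2}\,\frac{d\nu(\zeta)}{|\zeta-x_0|^{2n+2}}
+\frac{y^2|b'(x_0)|^{2n+3}}{1+y^2|b'(x_0)|^2}.
\]
We also extend the representation \eqref{eq:FM} and the half plane form of the criteria of \cite{LM} to all $q$ and $\alpha$ (Theorem \ref{thm:seq}), and we answer the question from \cite{BFM} affirmatively.

All of this rests on Theorem \ref{thm:max}, which compares the norm of the functional defined by a function $r$ with a nontangential maximal function of $r$ taken over a level set of $b$. The upper bound uses Carleson's corona construction. For inner functions this device is well known; see Cohn \cite{Cohn86,Cohn88} and K. Dyakonov \cite{Dyakonov}. The main additional points are a matching lower bound when $\log|r|\in BMO$, a hypothesis which turns out to be necessary, and the treatment of the zeros of $r$.

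Section 2 collects the classical tools. Section 3 contains the integral representation and two basic inequalities, and Section 4 the maximal function estimate. Norms of kernels are computed in Section 5, and distances and convergence are treated in Section 6.

\section{Preliminaries}

We denote by $\PP$ the Poisson integral, by $M$ the Hardy--Littlewood maximal operator, by $dA$ the area measure, and by $d(z,\zeta)=|z-\zeta|/|z-\ov\zeta|$ the pseudohyperbolic distance. For $z=x+iy$ and $\zeta$ in $\CC_+$,
\[
d(z,\zeta)^2=1-\frac{4y\Im\zeta}{|\zeta-\ov z|^2}=\Big(1+\frac{4y\Im\zeta}{|\zeta-z|^2}\Big)^{-1}.
\]
Hence \eqref{eq:fact} gives
\begin{equation}\label{eq:log}
yS(z)\le\log\frac1{|b(z)|}\le y\Big(a+\int\frac{d\nu(\zeta)}{|\zeta-z|^2}\Big).
\end{equation}
Using also $1-\prod t_k\le\sum(1-t_k)$ for $0\le t_k\le1$, we get
\begin{equation}\label{eq:mod}
1-e^{-2yS(z)}\le1-|b(z)|^2\le2yS(z).
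\end{equation}

For a set $\Lambda\subset\CC_+$ and an analytic function $r$ with boundary values, put
\[
N_\Lambda r(t)=\sup_{z\in\Lambda\cap V_t}|r(z)|,\qquad
[r]_\Lambda=\Big(\int_\RR(N_\Lambda r)^q\,dt+\int_\RR|r|^q\rho\,dt\Big)^{1/q},
\]
where $\sup\emptyset=0$. We fix $\eps\in(0,1)$ and write
\[
\Omega=\{z\in\CC_+:|b(z)|\le\eps\}.
\]
Recall that $\PP F\le C\,MF(t)$ on $V_t$ if $F\ge0$. In particular, $[r]_\Lambda\le C\|r\|_q$ for $r\in H^q$.

A measure $\lambda$ on $\CC_+$ is a Carleson measure with constant $C_\lambda$ if $\lambda(I\times(0,|I|])\le C_\lambda|I|$ for all intervals $I$. For every Borel function $F$ we then have \cite[Chap. II, \S2]{Stein}
\begin{equation}\label{eq:carl}
\int|F|^q\,d\lambda\le C\,C_\lambda\int_\RR\ \sup_{|x-t|<y/4}|F(x+iy)|^q\,dt,
\end{equation}
and $H^s$ embeds in $L^s(\lambda)$ for $1\le s<\infty$, with norm controlled by $s$ and $C_\lambda$. We use Carleson's construction \cite{Carleson} in the form given in \cite[Chap. VIII, Theorem 5.1]{Garnett}.

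\begin{Thm}\label{thm:carleson}
For each $\delta\in(0,1)$ there are $\delta'>0$ and $C_\delta$, depending only on $\delta$, with the following property. For every $b$ in the unit ball of $H^\infty$ there is $\psi\in C^\infty(\CC_+)$ such that $0\le\psi\le1$, $\psi=1$ where $|b|\ge\delta$, $\psi=0$ where $|b|<\delta'$, and $|\ov\partial\psi|\,dA$ is a Carleson measure with constant $C_\delta$.
\end{Thm}

The quotients $\psi/b$ and $\ov\partial\psi/b$ are taken to be zero where $|b|<\delta'$. Thus $d\lambda=|\ov\partial\psi/b|\,dA$ is a Carleson measure carried by $\{|b|\le\delta\}$, with constant depending only on $\delta$.

Finally, we recall some facts on $BMO$ \cite[Chap. VI]{Garnett}. A function $\phi$ is in $BMO$ if and only if $\PP[\,|\phi-\PP\phi(z)|\,](z)$ is bounded in $\CC_+$. Let $r_0$ be outer, that is, $\log|r_0|=\PP[\log|r_0|]$ in $\CC_+$, and let $\|\log|r_0|\|_{BMO}\le B$. By the John--Nirenberg theorem there are $\theta\in(0,1/2]$ and $C$, depending only on $B$, such that
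\begin{equation}\label{eq:JN}
\PP[|r_0|^{-2\theta}](z)\le C|r_0(z)|^{-2\theta},\qquad
|r_0(z)|\le C|r_0(z')|\ \text{ if }d(z,z')\le\tfrac12 .
\end{equation}
A zero-free analytic function whose argument has oscillation at most $B'$ in $\CC_+$ is outer, because a small power of it takes values in a half plane. The logarithm of its modulus is conjugate to a bounded function, and has $BMO$ norm at most $CB'$.

\section{Integral representations}

Let $X^q=H^q\oplus L^q(\rho)$, with the norm $\|(f,g)\|_q$ defined above. For $r\in H^q$ we put
\[
r^\rho=T_{\ov b}r,\qquad r^b=r-b\,r^\rho,\qquad \KK r=(r^b,r^\rho)\in X^q,
\]
so that $\kk_{\omega,\alpha}=\KK k_{\omega,\alpha}$. Let $\HH^p(b)$ be the space of those $f\in H^p$ for which $T_{\ov b}f=P_+(\rho g)$ with some $g\in L^p(\rho)$, normed by the infimum of $\|(f,g)\|_p$ over all such $g$. It is a Banach space, being a quotient of a closed subspace of $X^p$. For inner $b$ it is $K^p_b$, and $\HH^2(b)=\HH(b)$ isometrically (see \cite{Sarason} or \cite[Section 2]{FM2}).

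\begin{Prop}\label{prop:rep}
Let $r\in H^q$. For $f\in\HH^p(b)$ and $g$ as above,
\begin{equation}\label{eq:rep}
\int_\RR f\,\ov r\,dt=\int_\RR f\,\ov{r^b}\,dt+\int_\RR g\rho\,\ov{r^\rho}\,dt .
\end{equation}
The norm of this functional on $\HH^p(b)$ is comparable to $\|\KK r\|_q$, with constants depending only on $q$. If $q=2$, then $\|\KK r\|_2=\|r^b\|_b$.
\end{Prop}

\begin{proof}
Since $P_+(\ov bf-\rho g)=0$, we have $\int f\,\ov{br^\rho}=\int g\rho\,\ov{r^\rho}$. This proves \eqref{eq:rep}, and shows that the norm of the functional is at most $\|\KK r\|_q$.

A functional of norm one on $X^q$ has the form $\Phi(f,g)=\int f\phi_1+\int g\phi_2\rho$ with $\|(\phi_1,\phi_2)\|_p=1$. If $r_-=(Id-P_+)(\ov br)$, then $r^b=\rho r+br_-$ and $r^\rho=\ov br-r_-$. Moreover $\int r_-\phi=\int\ov br\,P_+\phi$ for $\phi\in L^p$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(\KK r)=\int_\RR r\,(\rho\chi+\ov b\varphi)\,dt,\qquad
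\chi=\phi_1+\ov b\phi_2,\quad\varphi=P_+(b\phi_1-\rho\phi_2).
\end{equation}
The norms of $\chi\in L^p(\rho)$ and $\varphi\in H^p$ are at most $C(q)$. The function $f=P_+(\rho\ov\chi+b\ov\varphi)$ satisfies
\[
T_{\ov b}f=P_+\big(\rho(\ov{b\chi}-\ov\varphi)\big),\qquad \int_\RR f\ov r\,dt=\ov{\Phi(\KK r)}.
\]
So $f\in\HH^p(b)$ has norm at most $C(q)$, which gives the reverse estimate. Finally, for $q=2$,
\[
\|\KK r\|_2^2=\|r\|_2^2-\|T_{\ov b}r\|_2^2=\langle(Id-T_bT_{\ov b})r,r\rangle_2=\|r^b\|_b^2.\qedhere
\]
\end{proof}

The next lemma contains the two inequalities on which the upper and lower estimates depend. We write
\[
F_r=|r^b|+\rho^{1/q}|r^\rho|\quad\text{on }\RR,\qquad\text{so that}\qquad\|F_r\|_q\le2\|\KK r\|_q .
\]

\begin{Lem}\label{lem:two}
{\rm(a)} Let $0<\delta\le\eps$ and let $\psi$ be given by Theorem \ref{thm:carleson}. For each functional $\Phi$ of norm one on $X^q$ there are $\varphi\in H^p$ and $0\le G\in L^p(\rho)$, of norms at most $C(q,\delta)$, such that for all $r\in H^q$
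\begin{equation}\label{eq:up}
|\Phi(\KK r)|\le2\Big|\int_{\CC_+}r\varphi\,\frac{\ov\partial\psi}b\,dA\Big|+\int_\RR|r|\,G\rho\,dt .
\end{equation}
In particular,
\begin{equation}\label{eq:up2}
\|\KK r\|_q\le C(q,\eps)\,[r]_\Omega .
\end{equation}

{\rm(b)} For all $r\in H^q$ we have $\rho^{1/q}|r|\le F_r$ a.e. on $\RR$, and
\begin{equation}\label{eq:low}
|r(z)|\le\PP F_r(z)+|b(z)|\exp\PP[\log(|r|+F_r)](z),\qquad z\in\CC_+ .
\end{equation}
\end{Lem}

\begin{proof}
(a) Take $\varphi$ and $\chi$ from \eqref{eq:Phi} and let $u=r\varphi\in H^1$. For $\tau>0$, the function $u$ tends to zero at infinity in $\{\Im z\ge\tau\}$, and $\int|u(t+iY)|\,dt\to0$ as $Y\to\infty$. Green's formula on large rectangles thus gives
\[
\int_\RR\frac{u\psi}b(t+i\tau)\,dt=2i\int_{\Im z>\tau}u\,\frac{\ov\partial\psi}b\,dA .
\]
Considering separately the sets $\{|b|\ge\delta\}$ and $\{|b|<\delta\}$, we see that $|\ov b-\psi/b|\le C(\delta)(1-|b|^2)$ in $\CC_+$. Since $u\in L^1(\lambda)$, we may let $\tau\to0$ and obtain
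\[
\Big|\int_\RR u\ov b\,dt-2i\int_{\CC_+}u\,\frac{\ov\partial\psi}b\,dA\Big|\le C(\delta)\int_\RR|u|\rho\,dt .
\]
This proves \eqref{eq:up} with $G=|\chi|+C(\delta)|\varphi|$. By H\"older's inequality and \eqref{eq:carl}, the right side of \eqref{eq:up} is at most $C[r]_\Omega$. Taking $\delta=\eps$ gives \eqref{eq:up2}.

(b) The first assertion follows from $r=r^b+br^\rho$. On $\RR$ we also have
\[
|r^\rho|=|b|\,|r-r^b|+\rho|r^\rho|\le|r|+F_r .
\]
Now use $r=r^b+br^\rho$ at the point $z$, together with $|r^b(z)|\le\PP[|r^b|](z)$ and $\log|r^\rho(z)|\le\PP[\log|r^\rho|](z)$.
\end{proof}

We now admit singularities on the real line. Let $\mathcal R$ be the linear span of $H^q$ and of those functions $k_{x,\alpha}$, $x\in\RR$, for which $[k_{x,\alpha}]_\Omega<\infty$. If $r\in\mathcal R$ and $\tau>0$, then $r_\tau=r(\cdot+i\tau)$ belongs to $H^q$.

\begin{Prop}\label{prop:ext}
For $r\in\mathcal R$, the limit $\KK r=(r^b,r^\rho):=\lim_{\tau\to0^+}\KK r_\tau$ exists in the norm of $X^q$. With this definition, which agrees with the previous one on $H^q$, Lemma \ref{lem:two} holds for all $r\in\mathcal R$.
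\end{Prop}

\begin{proof}
We claim that $[r_\tau-r]_\Omega\to0$. If $r\in H^q$, this holds because $r_\tau\to r$ in $H^q$. If $r=k_{x,\alpha}$, then $|r_\tau|\le|r|$ and $r_\tau\to r$ uniformly on the closure of $V_t$ for each $t\ne x$, so dominated convergence applies.

By \eqref{eq:up2} the limit exists. The right side of \eqref{eq:up} is a seminorm dominated by $C[r]_\Omega$, so (a) passes to the limit. For (b), choose a sequence $\tau\to0$ along which $F_{r_\tau}\to F_r$ a.e., with a majorant in $L^q$. The functions $\log(|r_\tau|+F_{r_\tau})$ then have a common Poisson integrable majorant, and Fatou's lemma gives \eqref{eq:low}. The inequality $\rho^{1/q}|r|\le F_r$ follows from convergence a.e.
\end{proof}

\section{A maximal function estimate}

\begin{Thm}\label{thm:max}
Let $r\in\mathcal R$ have the form $r=\Theta r_0$, where $r_0$ is outer with $\|\log|r_0|\|_{BMO}\le B$, and $\Theta$ is a Blaschke product, possibly constant, whose zeros $w_j$ satisfy $\prod_{k\ne j}d(w_j,w_k)\ge\beta$ for all $j$, with $0<\beta\le1$. Put
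\[
\Lambda=\{z\in\CC_+:|b(z)|\le\eps|\Theta(z)|\}.
\]
Then
\[
\|\KK r\|_q\asymp[r]_\Lambda,
\]
and moreover
\begin{equation}\label{eq:point}
N_\Lambda r+\rho^{1/q}|r|\le C\,MF_r\qquad\text{a.e. on }\RR.
\end{equation}
The constants depend only on $q$, $\eps$, $\beta$ and $B$.
\end{Thm}

\begin{proof}
\emph{The lower estimate.} Write $F=F_r$. Let $z\in\Lambda$ and put
\[
Q=\exp\PP[\log(1+F/|r|)](z).
\]
Since $r_0$ is outer and $|b(z)r_0(z)|\le\eps|r(z)|$, inequality \eqref{eq:low} gives
\[
|r(z)|\le\PP F(z)+\eps Q\,|r(z)| .
\]
If $Q\le\eps^{-1/2}$, then $|r(z)|\le(1-\sqrt\eps)^{-1}\PP F(z)$. If $Q>\eps^{-1/2}$, we use $\log(1+X)\le X^\theta/\theta$, the inequalities of Cauchy--Schwarz and Jensen, and \eqref{eq:JN}:
\[
\frac\theta2\log\frac1\eps\le\PP[F^\theta|r|^{-\theta}](z)
\le\PP[F^{2\theta}](z)^{1/2}\,\PP[|r|^{-2\theta}](z)^{1/2}
\le C\Big(\frac{\PP F(z)}{|r_0(z)|}\Big)^\theta .
\]
In both cases $|r(z)|\le C\,\PP F(z)$. Together with $\rho^{1/q}|r|\le F$, this proves \eqref{eq:point}. The maximal theorem then gives $[r]_\Lambda\le C\|\KK r\|_q$.

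\emph{The upper estimate.} Let $\eta=\eps\beta/10$ and $\delta=\eps\beta\eta/2=5\eta^2$. The discs $\Delta_j=\{z:d(z,w_j)\le\eta\}$ are disjoint. The Schwarz--Pick lemma, applied to $\Theta$ with its $j$-th factor removed, shows that $|\Theta|\ge\eta(\beta-\eta)$ on $\partial\Delta_j$. Applying the minimum principle to the partial products of $\Theta$, we get
\begin{equation}\label{eq:Theta}
|\Theta|\ge\beta\eta/2=\delta/\eps\qquad\text{outside the interiors of the }\Delta_j .
\end{equation}
Let $\psi$ and $\lambda$ correspond to this $\delta$.

Call $\Delta_j$ exceptional if $\partial\Delta_j\cap\Lambda=\emptyset$. In that case $|b|>\delta$ on $\partial\Delta_j$, so $\psi=1$ near $\partial\Delta_j$. Moreover, $b$ has at most one zero in $\Delta_j$, counted with multiplicity, since two zeros would force $|b|\le4\eta^2<\delta$ on $\partial\Delta_j$. Let $c_j$ be the value of $r$ at this zero, and let $c_j=0$ if there is none. For $\varphi\in H^p$, the function $(r-c_j)\varphi/b$ is analytic near $\Delta_j$, whence
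\[
\int_{\Delta_j}\frac{(r-c_j)\varphi}b\,\ov\partial(\psi-1)\,dA=0 .
\]
Define $\tilde r=c_j$ on each exceptional disc $\Delta_j$, and $\tilde r=r$ elsewhere.

Suppose that $|b(z)|\le\delta$ and $\tilde r(z)\ne0$. We claim that there is $z'\in\Lambda$ with
\[
d(z,z')\le2\eta\le1/5\qquad\text{and}\qquad|\tilde r(z)|\le C|r(z')|.
\]
If $z$ lies in none of the discs, take $z'=z$, which is in $\Lambda$ by \eqref{eq:Theta}. If $z$ lies in an exceptional disc, take the zero of $b$ in that disc. If $z$ lies in any other $\Delta_j$, take $z'\in\partial\Delta_j\cap\Lambda$; then \eqref{eq:JN} and \eqref{eq:Theta} give $|r(z)|\le|r_0(z)|\le C|r_0(z')|\le C|r(z')|$. This proves the claim.

If $z=x+iy$, then $d(z,z')\le1/5$ implies $|z-z'|\le y/2$, so that $z'\in V_t$ whenever $|x-t|<y/4$. Hence \eqref{eq:carl} yields $\|\tilde r\|_{L^q(\lambda)}\le C\|N_\Lambda r\|_q$. By the choice of the $c_j$, we may replace $r$ by $\tilde r$ in the area integral in \eqref{eq:up}. H\"older's inequality now gives $\|\KK r\|_q\le C[r]_\Lambda$.
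\end{proof}

The case $\Theta=1$ covers exactly the functions for which \eqref{eq:up2} can be reversed uniformly in $b$.

\begin{Prop}
Let $r\in H^q$, $r\not\equiv0$. There is a constant $C$ such that $[r]_\Omega\le C\|\KK r\|_q$ for every $b$ if and only if $r$ is outer and $\log|r|\in BMO$.
\end{Prop}

\begin{proof}
Only the necessity remains to be proved. If $r=bu$ with $u\in H^q$, then $\int r\ov b\varphi=-\int\rho u\varphi$ in \eqref{eq:Phi}, so that $\|\KK r\|_q\le C\|u\|_{L^q(\rho)}$. Taking for $b$ the inner factor of $r$, we find that $r=0$ on $\Omega$. For a nonconstant inner function, $\Omega$ has interior points. Hence $r$ is outer.

Now fix $z=x+iy\in\CC_+$ and $\eta\in(0,1)$. Let $\kappa(t)=y/|t-z|$ and let $b$ be outer with
\[
|b|=\min\Big\{1,\frac{|r|}{\eta\kappa|r(z)|}\Big\}\quad\text{on }\RR.
\]
Then $u=r/b\in H^q$, and $|u|=\eta\kappa|r(z)|$ wherever $\rho>0$. Thus $\|\KK r\|_q\le C\eta|r(z)|y^{1/q}$. On the other hand, $[r]_\Omega\ge|r(z)|y^{1/q}$ if $z\in\Omega$. So for a small $\eta$, independent of $z$, we must have $|b(z)|>\eps$. Since $\PP[\log(1/\kappa)](z)=\log2$, it follows that
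\[
\PP\Big[\log^+\frac{|r(z)|}{|r|}\Big](z)\le\log\frac2{\eps\eta}.
\]
As $\PP[\log|r|](z)=\log|r(z)|$, the left side is half of $\PP[\,|\log|r|-\log|r(z)||\,](z)$. Hence $\log|r|\in BMO$.
\end{proof}

\section{The norms of the reproducing kernels}

The function $k_{\omega,\alpha}$ has no zeros, and its argument has oscillation at most $\pi(\alpha+1)$. By Theorem \ref{thm:max},
\begin{equation}\label{eq:kN}
\|\kk_{\omega,\alpha}\|_q\asymp[k_{\omega,\alpha}]_\Omega,\qquad\omega\in\CC_+ .
\end{equation}
As $y$ decreases to $0$, $[k_{x+iy,\alpha}]_\Omega$ increases to $[k_{x,\alpha}]_\Omega$. In view of Proposition \ref{prop:ext}, there are only two possibilities at a real point $x$. Either $\kk_{x+iy,\alpha}$ converges in norm to $\kk_{x,\alpha}:=\KK k_{x,\alpha}$, and we say that $\kk_{x,\alpha}$ \emph{exists}; or $\|\kk_{x+iy,\alpha}\|_q\to\infty$, and we put $\|\kk_{x,\alpha}\|_q=\infty$. In particular, $\mathcal R$ does not depend on $\eps$, and \eqref{eq:kN} holds on $\ov{\CC_+}$.

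\begin{Thm}\label{thm:norm}
Let $\omega=x+iy\in\ov{\CC_+}$ and let $h=h(\omega)$ be given by \eqref{eq:h}. Then
\[
\|\kk_{\omega,\alpha}\|_q^q\asymp h^{1-\sigma}+\int_{|\zeta-\ov\omega|<h}\frac{d\nu(\zeta)}{|\zeta-\ov\omega|^\sigma}.
\]
If $\sigma\ge2$, then also
\[
\|\kk_{\omega,\alpha}\|_q^q\asymp\min\big\{y^{1-\sigma},\ S_\sigma(\omega)+S(\omega)^{\sigma-1}\big\}.
\]
Here $0^{1-\sigma}=\infty$, $\infty^{1-\sigma}=0$, and the constants depend only on $q$ and $\alpha$.
\end{Thm}

The proof needs some preparation. For a continuous nonincreasing function $W>0$ on $(0,\infty)$ which tends to $0$ at infinity, let
\[
J_W(\omega)=\int_\RR\ \sup_{z\in\Omega\cap V_t}W(|z-\ov\omega|)\,dt+\int_\RR W(|t-\ov\omega|)\rho(t)\,dt .
\]
We write $J_\sigma$ when $W(R)=R^{-\sigma}$. Thus \eqref{eq:kN} says that $\|\kk_{\omega,\alpha}\|_q^q\asymp J_\sigma(\omega)$. For $q=2$ and $\alpha=0$ the norm is known explicitly, and so by \eqref{eq:mod}
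\begin{equation}\label{eq:J2}
J_2(z)\asymp\|k^b_{z,0}\|_b^2=\frac{1-|b(z)|^2}{4\pi\Im z}\asymp\min\Big\{\frac1{\Im z},S(z)\Big\},\qquad z\in\CC_+,
\end{equation}
for every $b$, with constants depending only on $\eps$.

For the rest of this section we take $\eps=e^{-10}$ and fix $\omega=x+iy\in\ov{\CC_+}$. Put $D_R=\{z\in\ov{\CC_+}:|z-\ov\omega|<R\}$ and
\[
m(R)=\big|\{t\in\RR:V_t\cap\Omega\cap D_R\ne\emptyset\}\big|+\int_{D_R\cap\RR}\rho\,dt,\qquad v(R)=\nu(D_R).
\]
Both functions vanish for $R\le y$, and $m(R)\le5R$. By Fubini's theorem,
\begin{equation}\label{eq:cake}
J_W(\omega)=\int_0^\infty m\,|dW|,\qquad\int W(|\zeta-\ov\omega|)\,d\nu(\zeta)=\int_0^\infty v\,|dW| .
\end{equation}
For $R>y$ let $\omega_R=x+iR$. Note that
\begin{equation}\label{eq:geo}
\max\{R,|z-\ov\omega|\}\le|z-\ov{\omega_R}|\le R+|z-\ov\omega|,\qquad z\in\ov{\CC_+}.
\end{equation}

\begin{Lem}\label{lem:mv}
There is an absolute constant $C$ such that, for $0<R<h(\omega)$,
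\[
v(R)\le4R,\qquad m(R)\le Cv(2R),\qquad v(R)\le Cm(2R).
\]
\end{Lem}

\begin{proof}
We may assume $R>y$. Then $|b(\omega_R)|>1/2$, so $RS(\omega_R)\le1$ by \eqref{eq:log}. Hence $v(R)\le4R^2S(\omega_R)\le4R$. Let $b_R$ be the divisor of $b$ given by \eqref{eq:fact} with $a=0$ and with $\nu$ restricted to $D_R$. Almost everywhere on $\RR$, $|b_R|$ equals $|b|$ in $D_R$ and $1$ outside $D_R$.

If $z\in D_R\cap\CC_+$ and $\zeta\in\ov{\CC_+}\setminus D_{2R}$, then $|\zeta-z|\ge|\zeta-\ov\omega|-R\ge|\zeta-\ov{\omega_R}|/3$. By \eqref{eq:log},
\[
-\log|(b/b_{2R})(z)|\le9RS(\omega_R)\le9 .
\]
Therefore $\Omega\cap D_R\subset\{|b_{2R}|\le1/e\}$. Apply \eqref{eq:J2} to $b_{2R}$, with the level $1/e$, at the point $\omega_R$. By \eqref{eq:geo} we obtain $m(R)/(4R^2)\le Cv(2R)/R^2$.

If $z\in\CC_+\setminus D_{2R}$ and $\zeta\in D_R$, then $|\zeta-z|\ge|z-\ov\omega|/2$. By \eqref{eq:log},
\[
-\log|b_R(z)|\le4v(R)/|z-\ov\omega|\le8 .
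\]
Therefore $\{|b_R|\le\eps\}\subset\Omega\cap D_{2R}$. Applying \eqref{eq:J2} to $b_R$ at $\omega_R$, we obtain
\[
\frac{m(2R)}{R^2}\ge c\min\Big\{\frac1R,\frac{v(R)}{4R^2}\Big\}=c\,\frac{v(R)}{4R^2}.\qedhere
\]
\end{proof}

Theorem \ref{thm:norm} is the case $W(R)=R^{-\sigma}$ of the next proposition.

\begin{Prop}\label{prop:W}
Suppose that $R^\kappa W(R)$ is nonincreasing for some $\kappa>1$, and that $W(R)\le AW(2R)$. Put $\widetilde W(R)=RW(R)$, $\widetilde W(0)=\infty$, $\widetilde W(\infty)=0$, and write $h=h(\omega)$, $S=S(\omega)$. Then
\begin{equation}\label{eq:W1}
J_W(\omega)\asymp\widetilde W(h)+\int_{D_h}W(|\zeta-\ov\omega|)\,d\nu(\zeta).
\end{equation}
If $\kappa\ge2$, then also
\begin{equation}\label{eq:W2}
J_W(\omega)\asymp\min\Big\{\widetilde W(y),\ \widetilde W(1/S)+\int W(|\zeta-\ov\omega|)\,d\nu(\zeta)\Big\}.
\end{equation}
The constants depend only on $\kappa$ and $A$.
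\end{Prop}

\begin{proof}
Since $m(R)\le5R$, we have for $T>0$
\begin{equation}\label{eq:tail}
\int_T^\infty m\,|dW|\le5\Big(TW(T)+\int_T^\infty W\,dR\Big)\le C\widetilde W(T).
\end{equation}
By Lemma \ref{lem:mv},
\[
\int_0^{h/2}m\,|dW|\le C\int_0^{h/2}v(2R)\,|dW(R)|\le C\int_{D_h}W(|\zeta-\ov\omega|/2)\,d\nu(\zeta).
\]
These two inequalities give the upper estimate in \eqref{eq:W1}.

Let $R>y$ satisfy $|b(\omega_R)|\le1/2$. By \eqref{eq:J2}, \eqref{eq:cake} and \eqref{eq:geo}, for $T>R$,
\[
\frac cR\le J_2(\omega_R)\le2\int_R^\infty\frac{m(\tau)}{\tau^3}\,d\tau\le\frac{m(T)}{R^2}+\frac{10}T .
\]
Taking for $T$ a large fixed multiple of $R$, we get $m(T)\ge cR/2$, and so $J_W(\omega)\ge m(T)W(T)\ge c'\widetilde W(R)$. Letting $R$ tend to $h$ gives $J_W(\omega)\ge c'\widetilde W(h)$; this is trivially true if $h=\infty$, and it settles the case $h=0$. For $h>0$, Lemma \ref{lem:mv} gives
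\[
\int_{D_h}W(|\zeta-\ov\omega|)\,d\nu\le\int_0^hv\,|dW|+4\widetilde W(h)
\le C\int_0^\infty m(2R)\,|dW(R)|+4\widetilde W(h).
\]
The last integral equals $J_{W(\cdot/2)}(\omega)\le AJ_W(\omega)$. This proves \eqref{eq:W1}.

Now let $\kappa\ge2$. If $S=0$, then $b$ is a unimodular constant and both sides of \eqref{eq:W2} vanish. So assume $S>0$. By monotone convergence we may also assume $y>0$. By \eqref{eq:tail}, $J_W(\omega)\le C\widetilde W(y)$.

Let $L=\max\{y,1/S\}$, so that $J_2(\omega)\asymp1/L$. If $T$ is a large fixed multiple of $L$, the bound $m(R)\le5R$ gives $\int_0^Tm(R)R^{-3}\,dR\ge c/L$. Since $R^2W(R)$ is nonincreasing, $|dW|\ge2T^2W(T)R^{-3}\,dR$ on $(0,T]$. Hence
\begin{equation}\label{eq:L}
J_W(\omega)\ge c\,\widetilde W(L).
\end{equation}
This proves \eqref{eq:W2} when $L=y$. Let $L=1/S$. Since $S(\omega_R)\le S$, \eqref{eq:mod} shows that $h\ge3L/8$. Thus $\widetilde W(h)\le C\widetilde W(L)$ and, if $h<\infty$,
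\[
\int_{\ov{\CC_+}\setminus D_h}W(|\zeta-\ov\omega|)\,d\nu\le h^2W(h)\,S\le C\widetilde W(L).
\]
Now \eqref{eq:W2} follows from \eqref{eq:W1} and \eqref{eq:L}.
\end{proof}

\section{The rate of norm convergence}

To apply Theorem \ref{thm:max} to a difference of two kernels, we need its factorization.

\begin{Lem}\label{lem:diff}
Let $s=\alpha+1$, let $\omega\ne\omega'$ be in $\ov{\CC_+}$, and let $r=k_{\omega,\alpha}-k_{\omega',\alpha}$. The zeros of $r$ in $\CC_+$ are simple, and they are those of the points
\begin{equation}\label{eq:zeros}
w_j=\frac{\ov\omega+\ov{\omega'}}2+\frac i2\,(\ov{\omega'}-\ov\omega)\cot\frac{\pi j}s,\qquad j\in\mathbb Z,\quad0<|j|<\frac s2,
\end{equation}
which lie in $\CC_+$. If $\Theta$ is the corresponding Blaschke product, then $r=\Theta r_0$ as in Theorem \ref{thm:max}, with $\beta$ and $B$ depending only on $\alpha$.
\end{Lem}

\begin{proof}
Let $e_j=e^{2\pi ij/s}$ for the $N$ integers $j$ with $-s/2<j\le s/2$, and let
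\[
H(\ell)=\frac{e^{s\ell}-1}{\prod_j(e^\ell-e_j)},\qquad|\Im\ell|\le\pi .
\]
The numerator and the denominator have the same simple zeros in this closed strip, so $H$ is analytic and zero-free there. It has a nonzero limit as $\Re\ell\to-\infty$, and $H(\ell)e^{(N-s)\ell}\to1$ as $\Re\ell\to+\infty$. Hence $\arg H$ is bounded on the strip.

Put $\ell(z)=\log(z-\ov{\omega'})-\log(z-\ov\omega)$. Then $|\Im\ell(z)|<\pi$ in $\CC_+$, and $r$ is a constant multiple of $(z-\ov{\omega'})^{-s}(e^{s\ell(z)}-1)$. The function $(z-\ov\omega)(e^{\ell(z)}-e_j)$ is a nonzero constant if $j=0$. Otherwise it equals $(1-e_j)(z-w_j)$, with $w_j$ given by the formula in \eqref{eq:zeros}. Therefore
\[
r(z)=c\,(z-\ov{\omega'})^{-s}(z-\ov\omega)^{-N}H(\ell(z))\prod_{j\ne0}(z-w_j),\qquad c\ne0 .
\]
The index $j=s/2$, if it occurs, gives a point outside $\CC_+$. Dividing by $\Theta$ replaces $z-w_j$ by $z-\ov{w_j}$ whenever $w_j\in\CC_+$. So the oscillation of $\arg r_0$ is at most $C(s)$, which gives the assertion about $r_0$. Finally,
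\[
\Im w_j\le C(s)|\omega-\omega'|,\qquad|w_j-w_k|\ge c(s)|\omega-\omega'|\quad(j\ne k).
\]
Thus distinct zeros are at pseudohyperbolic distance at least $c'(s)$, and there are fewer than $s$ of them.
\end{proof}

Theorem \ref{thm:max} and Lemma \ref{lem:diff} together give the following result.

\begin{Thm}\label{thm:dist}
Let $\omega\ne\omega'$ be points of $\CC_+$, or real points at which the kernels exist, and let $0<\eps<1$. Let $\Theta$ be the Blaschke product whose zeros are the points \eqref{eq:zeros} lying in $\CC_+$, and let $\Lambda=\{|b|\le\eps|\Theta|\}$. Then
\[
\|\kk_{\omega,\alpha}-\kk_{\omega',\alpha}\|_q\asymp[k_{\omega,\alpha}-k_{\omega',\alpha}]_\Lambda,
\]
with constants depending only on $q$, $\alpha$ and $\eps$. If $\alpha\le1$ or $\Re\omega=\Re\omega'$, then $\Theta=1$ and $\Lambda=\Omega$.
\end{Thm}

From now on we again take $\eps=e^{-10}$.

\begin{Cor}\label{cor:rate}
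Suppose that $\kk_{x_0,\alpha}$ exists, where $x_0\in\RR$, and let $h=h(x_0)$. For all $y>0$,
\[
\|\kk_{x_0+iy,\alpha}-\kk_{x_0,\alpha}\|_q^q\asymp
\Big(\frac y{y+h}\Big)^qh^{1-\sigma}+\int_{|\zeta-x_0|<h}\Big(\frac y{y+|\zeta-x_0|}\Big)^q\frac{d\nu(\zeta)}{|\zeta-x_0|^\sigma}.
\]
If $\sigma\ge2$, the same holds with $1/|b'(x_0)|$ in place of $h$ in the first term and with the integral taken over $\ov{\CC_+}$. The constants depend only on $q$ and $\alpha$.
\end{Cor}

\begin{proof}
Let $s=\alpha+1$. The function $(1+|z|)\,|1-z^s(z+i)^{-s}|$ is continuous on $\ov{\CC_+}$ and tends to $s$ at infinity. It has no zeros, because $|z|<|z+i|$. So it lies between two positive constants. After a translation and a dilation this says that
\[
|k_{x_0+iy,\alpha}(z)-k_{x_0,\alpha}(z)|^q\asymp W(|z-x_0|),\qquad W(R)=\Big(\frac y{y+R}\Big)^qR^{-\sigma}.
\]
By Theorem \ref{thm:dist}, the quantity to be estimated is comparable to $J_W(x_0)$. Apply Proposition \ref{prop:W} at the point $x_0$, with $\kappa=\sigma$ and $A=2^{\sigma+q}$.
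\end{proof}

For example, if $0<\gamma<1$, then the distance is $O(y^\gamma)$ as $y\to0$ if and only if $\nu(\{|\zeta-x_0|<R\})=O(R^{\sigma+q\gamma})$ as $R\to0$.

We finish with arbitrary approach to a boundary point. Put
\[
I_T(\omega)=\int_{|\zeta-\ov\omega|<T}\frac{d\nu(\zeta)}{|\zeta-\ov\omega|^\sigma}.
\]
For $q=2$ and integer $\alpha$, the equivalences in the next theorem, and the criterion for norm convergence, correspond to the first two main theorems of \cite{LM}.

\begin{Thm}\label{thm:seq}
Let $\omega_j\in\CC_+$ tend to $x_0\in\RR$. The following are equivalent:
\begin{enumerate}
\item[$\mathrm{(i)}$] $f^{(\alpha)}(\omega_j)$ converges for every $f\in\HH^p(b)$;
\item[$\mathrm{(ii)}$] $\sup_j\|\kk_{\omega_j,\alpha}\|_q<\infty$;
\item[$\mathrm{(iii)}$] $\sup_jI_1(\omega_j)<\infty$.
\end{enumerate}
If they hold, then $\kk_{x_0,\alpha}=(k^b_{x_0,\alpha},k^\rho_{x_0,\alpha})$ exists and, for $f$ and $g$ as in Proposition \ref{prop:rep},
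\begin{equation}\label{eq:bdry}
\lim_{j\to\infty}f^{(\alpha)}(\omega_j)=\int_\RR f\,\ov{k^b_{x_0,\alpha}}\,dt+\int_\RR g\rho\,\ov{k^\rho_{x_0,\alpha}}\,dt .
\end{equation}
Moreover, with constants depending only on $q$ and $\alpha$,
\begin{equation}\label{eq:defect}
\limsup_{j\to\infty}\|\kk_{\omega_j,\alpha}-\kk_{x_0,\alpha}\|_q^q\asymp\lim_{T\to0}\ \limsup_{j\to\infty}I_T(\omega_j).
\end{equation}
In particular, the kernels converge in norm if and only if the right side is zero.
\end{Thm}

\begin{proof}
Write $\omega_j=x_j+iy_j$, and let $m_j,v_j$ be the functions $m,v$ associated with $\omega_j$.

If (ii) holds, Theorem \ref{thm:norm} gives $h_0\in(0,1]$ such that $h(\omega_j)\ge h_0$ for all $j$ and $I_{h_0}(\omega_j)$ is bounded. Since $\nu$ is finite on bounded sets, (iii) follows.

Assume (iii) and let $\kappa=\min\{\sigma,2\}$. By \eqref{eq:geo} and the finiteness of $S(i)$,
\[
R\,S(x_j+iR)\le R^{\kappa-1}I_1(\omega_j)+CR,\qquad y_j<R\le1,
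\]
with $C$ independent of $j$. By \eqref{eq:mod} we again have $h(\omega_j)\ge h_0$ for some $h_0\in(0,1]$. Split the first integral in \eqref{eq:cake} at $h_0/2$, and use Lemma \ref{lem:mv} and \eqref{eq:tail}. This gives $J_\sigma(\omega_j)\le CI_{h_0}(\omega_j)+Ch_0^{1-\sigma}$, which proves (ii).

The implication (i)$\Rightarrow$(ii) follows from Proposition \ref{prop:rep} and the uniform boundedness principle. Assume (ii) from now on. By \eqref{eq:kN} and Fatou's lemma, $[k_{x_0,\alpha}]_\Omega<\infty$, so $\kk_{x_0,\alpha}$ exists. Let $r_j=k_{\omega_j,\alpha}-k_{x_0,\alpha}$, and let $\lambda$ correspond to $\delta=\eps$. The functions $|r_j|$ are bounded in $L^q(\lambda)$ and in $L^q(\rho)$, and tend to zero a.e. Hence they tend to zero weakly in both spaces. By \eqref{eq:up}, $\KK r_j\to0$ weakly in $X^q$. With \eqref{eq:rep}, this proves \eqref{eq:bdry} and (i).

It remains to prove \eqref{eq:defect}. Let
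\[
U_j(t)=\operatorname{dist}(\ov{\omega_j},\Omega\cap V_t)^{-\sigma}+\rho(t)|t-\ov{\omega_j}|^{-\sigma},\qquad
E=\lim_{\tau\to0}\limsup_{j\to\infty}\int_{|t-x_0|<\tau}U_j\,dt,
\]
and let $U\in L^1(\RR)$ be the analogous function for $x_0$. On $\{|t-x_0|\ge\tau\}$, the integrand of $[r_j]_\Omega^q$ tends to zero and is at most $C|t-x_0|^{-\sigma}$ for large $j$. Elsewhere it is at most $C(U_j+U)$. So \eqref{eq:up2} gives $\limsup\|\KK r_j\|_q^q\le CE$. Conversely, \eqref{eq:point} applied to $k_{\omega_j,\alpha}=k_{x_0,\alpha}+r_j$ gives
\[
U_j\le C\big(MF_{k_{x_0,\alpha}}\big)^q+C\big(MF_{r_j}\big)^q .
\]
The first term is a fixed integrable function, so $E\le C\limsup\|\KK r_j\|_q^q$.

Now put
\[
A_j(T)=\sigma\int_0^T\frac{m_j(R)}{R^{\sigma+1}}\,dR,\qquad B_j(T)=\sigma\int_0^T\frac{v_j(R)}{R^{\sigma+1}}\,dR .
\]
By Fubini's theorem, $A_j(T)$ is the integral of the function obtained from $U_j$ on replacing each of the two powers $X^{-\sigma}$ by $(X^{-\sigma}-T^{-\sigma})_+$. This function lies between $U_j-2T^{-\sigma}$ and $U_j$, and vanishes for $|t-x_j|\ge2T$. Hence $E=\lim_{T\to0}\limsup_jA_j(T)$. Similarly,
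\[
\tfrac12I_{T/2}(\omega_j)\le B_j(T)\le I_T(\omega_j).
\]
For $T<h_0$, Lemma \ref{lem:mv} gives $A_j(T)\le CB_j(2T)$ and $B_j(T)\le CA_j(2T)$. Thus $E$ is comparable to the right side of \eqref{eq:defect}.
\end{proof}

\begin{Cor}\label{cor:nt}
The kernel $\kk_{x_0,\alpha}$ exists if and only if $I_1(x_0)<\infty$. In that case $\|\kk_{\omega,\alpha}-\kk_{x_0,\alpha}\|_q\to0$ as $\omega\to x_0$ nontangentially.
\end{Cor}

\begin{proof}
As $y$ decreases to $0$, $I_1(x_0+iy)$ increases to $I_1(x_0)$. So the first assertion follows from Theorem \ref{thm:seq}. If $\omega$ stays in a cone with vertex $x_0$, then $|\zeta-\ov\omega|\ge c|\zeta-x_0|$ on $\ov{\CC_+}$. Hence $I_T(\omega)\le c^{-\sigma}I_{T/c}(x_0)$, and the right side of \eqref{eq:defect} is zero.
\end{proof}

\begin{remark}
Question 3.2 of \cite{BFM} asks whether $S_{q(n+1)}(x_0)<\infty$ implies $(k^b_{x_0,0})^{n+1}\in L^q(\RR)$ for an arbitrary $b$. Corollary \ref{cor:nt}, with $\alpha=0$ and with the exponent $q(n+1)$ in place of $q$, shows that it does.
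\end{remark}

\begin{remark}
Let $b$ be a single Blaschke factor with zero $z_1$. Then $r^b$ is a fixed nonzero multiple of $r(z_1)/(z-\ov{z_1})$. If $z_1$ is one of the points \eqref{eq:zeros}, then $\kk_{\omega,\alpha}=\kk_{\omega',\alpha}$, so $\Lambda$ cannot be replaced by $\Omega$ in Theorem \ref{thm:dist}. Also $k^b_{\omega,\alpha}\notin L^1(\RR)$, so Theorem \ref{thm:norm} does not extend to $q=1$.
\end{remark}

\end{document}
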